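\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sn}{\mathrm{S}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Irredundant and greedy bases for primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a primitive soluble subgroup of $\GL_d(q)$, with $d\ge2$. We prove that every irredundant base for $H$ has length at most $\frac{10}{3}\log_2 d-\frac13$, and that length $2\log_2 d$ occurs for infinitely many $d$. The constants known before were $6.49$ and $1$. We also disprove Cameron's Greedy Conjecture: there are primitive permutation groups of base size $3$ all of whose greedy bases are as long as we please.
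\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Delta$. A \emph{base} for $G$ is a sequence of points with trivial pointwise stabiliser. A sequence is \emph{irredundant} if each of its points is moved by the pointwise stabiliser of the earlier ones. We write $b(G)$ for the length of a shortest base and $I(G)$ for the length of a longest irredundant base. Logarithms are to base $2$.

Seress~\cite{Seress} proved that $b(G)\le4$ when $G$ is primitive and soluble, but $I(G)$ is unbounded for these groups. For primitive groups that are not large base, $I(G)$ is at most a constant multiple of $\log|\Delta|$, by work of Gill, Lod\`a and Spiga~\cite{GLS} and of Kelsey and Roney-Dougal~\cite{KR}. A primitive soluble group is affine, with an irreducible linear group $H$ as point stabiliser, and $I(G)=I(H)+1$. An irreducible linear group is \emph{primitive} if it permutes the summands of no non-trivial direct sum decomposition. Brenner, del Valle and Roney-Dougal~\cite[Theorem~1.1]{BVR} showed that a primitive soluble subgroup $H$ of $\GL_d(q)$ satisfies $I(H)\le6.49\log d+1$, and they gave examples with $I(H)\ge\log d+1$. Our first theorem improves both constants.

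\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $H$ be a primitive soluble subgroup of $\GL_d(q)$, acting on vectors. Then
\[
I(H)\le\tfrac{10}{3}\log d-\tfrac13 .
\]
If $d=2^{2^k}$ for some $k\ge0$, and $q=3$ or $q\equiv1\pmod4$, then some such $H$ satisfies $I(H)\ge2\log d$.
\end{theorem}

The affine group $G$ is called \emph{basic} when $H$ is primitive. If $G$ has degree $n=p^d$ then $d\le\log n$, and $I(G)\le2$ when $d=1$. Taking $q=3$ for the examples, we obtain the following.

\begin{corollary}
A basic primitive soluble group $G$ of degree $n\ge3$ satisfies $I(G)\le\frac{10}{3}\log\log n+\frac23$. Infinitely many such groups satisfy $I(G)>2\log\log n-\frac13$.
\end{corollary}

We next turn to \emph{greedy bases}. These are built by repeatedly choosing a point from a longest orbit of the pointwise stabiliser of the points already chosen, until that stabiliser is trivial. Let $\mG(G)$ be the greatest length of a greedy base. Blaha~\cite{Blaha} proved that $\mG(G)=O(b(G)\log\log|\Delta|)$, and showed with intransitive examples that this is best possible. Cameron's Greedy Conjecture~\cite{Cameron}, from 1999, asserts that $\mG(G)\le c\,b(G)$ for all primitive $G$, where $c$ is an absolute constant. It has been proved for groups of odd order~\cite[Theorem~1.3]{BVR}, for sporadic socles~\cite{dV}, for many actions with alternating socle~\cite{dVR}, and for groups of diagonal type~\cite{HR}. Our second theorem shows that it is false. Here $\log^*$ denotes the iterated logarithm.

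\begin{theorem}\label{thm:greedy}
Let $X$ be any primitive group with $b(X)=2$, and let $k\ge3$. Then there is a transitive group $T$ such that $G=X\wr T$, in product action, is primitive, $b(G)=3$, and every greedy base for $G$ has length at least $k$. Moreover, $T$ can be chosen so that the degree $n$ of $G$ satisfies $\log^*n\le k+c$, where $c$ depends only on $X$.
\end{theorem}

Base size $3$ is the least possible here, since a transitive group with $b(G)\le2$ has $\mG(G)=b(G)$. No rule for breaking ties can rescue the conjecture. Taking $X=\AGL_1(q)$ with $q>2$ gives affine counterexamples in every characteristic, and taking $X=\mathrm{A}_5$ of degree $10$ gives non-affine ones.

Two questions remain open. Theorem~\ref{thm:main} places the best asymptotic constant between $2$ and $\frac{10}{3}$, and we have not determined it; we expect that it is $2$. Also, the groups in Theorem~\ref{thm:greedy} are built using large symmetric groups, so we do not know whether $\mG(G)$ is bounded for soluble primitive $G$.

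Section~\ref{sec:irred} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:greedy}, which is independent of it, contains the proof of Theorem~\ref{thm:greedy}.

\section{Irredundant bases of primitive linear groups}\label{sec:irred}

In Subsection~\ref{sub:tensor} we follow a stabiliser chain through a tensor product, and bound its length by a sum with one term for each factor. Subsections~\ref{sub:symp} and~\ref{sub:local} estimate these terms, and Subsection~\ref{sub:proof} completes the proof of Theorem~\ref{thm:main}.

We write $\Omega(n)$ for the number of prime factors of $n$, with multiplicity. For a soluble group $X$ we put $\Omega(X)=\Omega(|X|)$, which is its composition length. Part (i) of our first lemma is \cite[Lemma~2.1]{BVR}. Parts (ii) and (iii) are special cases of \cite[Theorems~1.2 and~1.4]{GPRV}.

\begin{lemma}\label{lem:basic}
Let $G$ be a finite soluble group.
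\begin{enumerate}
\item[(i)] If $G$ is a permutation group, $S\le G$ and $N\trianglelefteq G$, then $I(S)\le I(G)\le I(N)+\Omega(G/N)$.
\item[(ii)] If $G\le\Sn_n$, then $\Omega(G)\le\frac43(n-1)$.
\item[(iii)] If $r$ is prime and $G\le\GL_k(r)$ is completely reducible, then $\Omega(G)\le(\frac83\log r-1)k-\frac43$.
\end{enumerate}
\end{lemma}

The next lemma is classical (compare \cite[\S\S19--20]{Sup}). We include a proof of the version that we need.

\begin{lemma}\label{lem:structure}
Let $X$ be a finite soluble group whose abelian normal subgroups are all cyclic. Let $A$ be a maximal abelian normal subgroup, and let $C=C_X(A)$. Then $X$ has a normal subgroup $F$, with $A\le F\le C$ and $|F:A|=e^2$ for some $e$, such that the following hold.
\begin{enumerate}
\item[(i)] $F/A$ is abelian with elementary abelian Sylow subgroups, and commutation defines a non-degenerate alternating form on $F/A$ with values in $A$. In particular, each prime divisor of $e$ divides $|A|$.
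\item[(ii)] $C/F$ acts faithfully and completely reducibly on $F/A$, preserving the form.
\item[(iii)] If $F$ acts faithfully on a vector space over a finite field, with $A$ acting by scalars, then $F$ spans a full matrix algebra of degree $e$. Hence $e$ divides the dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F/A$ maximal among the abelian normal subgroups of $X/A$ that lie in $C/A$. Commutation is a $C$-invariant alternating form on $F/A$. The radical of any $X$-invariant subgroup of $F/A$ has an abelian normal preimage, and so is trivial. Thus the form is non-degenerate, and each $X$-invariant subgroup is complemented by its perpendicular. Hence $F/A$ is a direct product of minimal normal subgroups of $X/A$. This gives (i), and Clifford's theorem gives the complete reducibility in (ii).

By non-degeneracy, an automorphism of $F$ that is trivial on $A$ and on $F/A$ is inner. So $C_C(F/A)=F\,C_C(F)$. The soluble normal subgroup $C_C(F)/A$ of $X/A$ meets $F/A$ trivially, so it is trivial by the choice of $F$. This proves (ii). In (iii), the span of $F$ is a quotient of a twisted group algebra of $F/A$. That algebra is central simple of dimension $e^2$, by non-degeneracy, and so it is a full matrix algebra.
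\end{proof}

For maximal soluble groups more is known; see \cite[\S\S19--20]{Sup}, \cite[Theorems~2.5.13 and~2.5.19]{Short}, or the summary in \cite[Section~2.3]{BVR}.

\begin{lemma}\label{lem:maximal}
Let $M$ be a primitive maximal soluble subgroup of $\GL_d(q)$. Then $d=ae$ for some $a$ and $e$, and $M$ has normal subgroups $A\le F\le C\le\GL_e(q^a)$ with the following properties: $A$ is the full group of scalars of $\GL_e(q^a)$, the index $|M:C|$ divides $a$, the index $|F:A|$ is $e^2$, and (i) and (ii) of Lemma~\ref{lem:structure} hold.
\end{lemma}

\subsection{Tensor products}\label{sub:tensor}

Let $\F$ be a finite field, and write $Z=\F^*$ for the group of scalars on any $\F$-space. Let $N$ be a soluble group with $Z\le N\le\GL(V)$. We write $N_{(Y)}$ for the pointwise stabiliser of a subspace $Y$.

A \emph{configuration} for $N$ is a triple $(Y,L,L')$, where $Y$ is a non-zero subspace of $V$, and $L$ and $L'$ are subgroups of $N$ that contain $ZN_{(Y)}$, leave $Y$ invariant, and satisfy $[L,L']\le N_{(Y)}$. A \emph{run} is a finite sequence of configurations $(Y_t,L_t,L'_t)_{t\ge0}$ with
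\[
Y_t\le Y_{t+1},\qquad L_t\ge L_{t+1},\qquad L'_t\ge L'_{t+1}.
\]
The step from $t$ to $t+1$ is a \emph{left drop} if
\[
L_{t+1}<L_t\quad\text{and}\quad N_{(Y_t)}\cap L_{t+1}=N_{(Y_{t+1})}.
\]
It is a \emph{right drop} if the same holds with $L'$ in place of $L$. The \emph{weight} of a run is the number of left drops plus the number of right drops, and $\lambda(N)$ is the greatest weight of a run. The weight of a run is at most
\begin{equation}\label{eq:weight}
\Omega(L_0/Z)+\Omega(L'_0/Z).
\end{equation}
If equality holds, then every change in $L_t$ or in $L'_t$ is a drop of prime index.

\begin{proposition}\label{prop:tensor}
For $1\le j\le n$, let $N_j$ be soluble with $Z\le N_j\le\GL(V_j)$. Let $B=N_1\otimes\dots\otimes N_n$ act on $V_1\otimes\dots\otimes V_n$. Then $I(B)\le1+\frac12\sum_j\lambda(N_j)$.
\end{proposition}

\begin{proof}
We regard each $N_j$ as a subgroup of $B$, so that $B/Z=\prod_jN_j/Z$. Let $(v_0,\dots,v_k)$ be an irredundant base, and let $K_t$ be the pointwise stabiliser of $v_0,\dots,v_t$. Since $v_0\ne0$, we have $K_t\cap Z=1$.

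Let $Y_{t,j}\le V_j$ be spanned by the contractions of $v_0,\dots,v_t$ with linear functionals on the product of the other factors. Then $K_t\cap N_j$ is the pointwise stabiliser of $Y_{t,j}$ in $N_j$. Moreover, if $g_1\otimes\dots\otimes g_n\in K_t$, then $g_j$ leaves $Y_{t,j}$ invariant.

Put $K_t^j=K_t\cap N_1\cdots N_j$ and $K_t^0=1$. Let $L_{t,j}/Z$ be the projection of $K_t^j$ to $N_j/Z$, and let $L'_{t,j}/Z$ be the projection of $K_t\cap N_j\cdots N_n$ to $N_j/Z$. If $g\in K_t^j$ and $g'\in K_t\cap N_j\cdots N_n$, then $[g,g']=[g_j,g'_j]$ lies in $K_t\cap N_j$. So for each $j$ the triples $(Y_{t,j},L_{t,j},L'_{t,j})$ form a run for $N_j$.

Fix $t<k$, and let $j$ be least such that $K_{t+1}^j<K_t^j$. The projection of $K_t^j$ to $N_j/Z$ has kernel $K_t^{j-1}=K_{t+1}^{j-1}$. Therefore $K_{t+1}^j$ is the full preimage of $L_{t+1,j}/Z$ in $K_t^j$. It follows that $L_{t+1,j}<L_{t,j}$, and that $(K_t\cap N_j)\cap L_{t+1,j}=K_{t+1}\cap N_j$. So this step is a left drop in the $j$th run. Reversing the order of the factors shows that it is also a right drop in some run. Hence $2k\le\sum_j\lambda(N_j)$.
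\end{proof}

\subsection{Soluble symplectic groups}\label{sub:symp}

Let $r$ be prime, and let $W$ be a symplectic space of dimension $2m>0$ over $\F_r$. Following \cite{Korhonen}, we call $R\le\Sp(W)$ \emph{metrically primitive} if it permutes the summands of no orthogonal decomposition of $W$ into two or more non-zero subspaces.

\begin{lemma}\label{lem:symp}
Let $R\le\Sp(W)$ be soluble, completely reducible and metrically primitive. Then either
\begin{equation}\label{eq:generic}
\Omega(R)\le\beta m-\tfrac43,\qquad\text{where }\beta=\tfrac{10}{3}\log r-1,
\end{equation}
or one of the following holds.
\begin{enumerate}
\item[(a)] $m=1$ and $r\le3$.
\item[(b)] $(r,m)=(3,2)$, and $R$ has an irreducible normal subgroup $F$ of order $2^5$ with $\Omega(R/F)\le3$.
\item[(c)] $(r,m)=(2,3)$, and $R$ has an irreducible extraspecial normal subgroup $F$ of order $3^3$. The centre $A$ of $F$ acts as the scalars of an $\F_4$-structure on $W$, and $R/F$ acts faithfully on $F/A$.
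\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\beta=\frac73$ if $r=2$, that $\beta>4.28$ if $r=3$, and that $\beta>6.73$ if $r\ge5$. We may assume that $R\ne1$ and that (a) fails.

Let $A$ be an abelian normal subgroup of $R$, and let $\K$ be its span in $\End(W)$. By Clifford's theorem, $\K$ is a product of fields. The adjoint map $*$ inverts the elements of $A$, so it permutes the primitive idempotents of $\K$. The orbit sums of these idempotents give an orthogonal decomposition of $W$ permuted by $R$, so there is only one orbit. Hence one of the following holds, for some $h\ge1$:
\begin{itemize}
\item $\K=\F_r$ and $|A|\le2$;
\item $\K=\F_{r^{2h}}$ and $|A|$ divides $r^h+1$;
\item $\K=\F_{r^h}\times\F_{r^h}$, the map $*$ interchanges the factors, and $A$ embeds in $\F_{r^h}^*$.
\end{itemize}
In every case $A$ is cyclic. Now take $A$ maximal, and let $C$, $F$ and $e$ be as in Lemma~\ref{lem:structure}. If $e=1$ then $C=A$. Otherwise, applying Lemma~\ref{lem:basic}(iii) to each Sylow subgroup of $F/A$ gives
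\begin{equation}\label{eq:CA}
\Omega(C/A)\le\tfrac{16}{3}\log e-\tfrac43 .
\end{equation}
In particular, $\Omega(C/A)\le4(e-1)$ for all $e$.

Suppose first that $\K=\F_r$. Then $|A|=2$, the prime $r$ is odd, $R=C$, and $e$ is a power of $2$ dividing $2m$. So $\Omega(R)\le\frac{16}{3}\log m+5$. This gives \eqref{eq:generic} if $r\ge5$ or $m\ge4$. If $e\le2$ then $\Omega(R)\le5$, which gives \eqref{eq:generic} for $m\ge2$. We are left with $(r,m,e)=(3,2,4)$. Here $F$ is extraspecial of order $2^5$ and absolutely irreducible. It is of minus type, because in plus type its invariant bilinear forms would be symmetric. So $R/F$ embeds in $\mathrm{O}_4^-(2)\cong\Sn_5$, and $O_2(R/F)=1$ by complete reducibility. The only soluble subgroups of $\Sn_5$ of composition length greater than $3$ are isomorphic to $\Sn_4$, so (b) holds.

In the other two cases, $R/C$ acts faithfully on $\K$ and commutes with $*$, so $|R:C|$ divides $2h$. The group $C$ acts faithfully on each homogeneous component of $A$: there is either one component, or a dual pair. Such a component has dimension $m/h$ over the field generated by $A$, so $he$ divides $m$. Since $\Omega(2h)\le h$, we have
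\[
\Omega(R)\le h+\Omega(A)+4(e-1).
\]

If $r$ is odd then $\Omega(A)\le h\log(r+1)$. For $r\ge5$ we have $1+\log(r+1)\le\beta-\frac43$ and $4\le\beta h$, so \eqref{eq:generic} follows. For $r=3$ we obtain $\Omega(R)\le3h+4(e-1)\le4he-1\le4m-1$, which gives \eqref{eq:generic} as $m\ge2$.

Finally let $r=2$, so that $|A|$ is odd. If $h\ge2$ then $|A|<3^h$, so $\Omega(R)\le2h-1+4(e-1)\le2m-1$, and \eqref{eq:generic} holds. If $h=1$ then $|A|=3$, the number $e$ is a power of $3$ dividing $m$, and $\Omega(R)\le2+\Omega(C/A)$. This gives \eqref{eq:generic} if $e=1$. By \eqref{eq:CA}, it also gives \eqref{eq:generic} if $(m,e)=(6,3)$ or $m\ge9$. We are left with $m=e=3$. Here $F$ spans the algebra of $3\times3$ matrices over $\F_4$, so it is irreducible. Elements of $R\setminus C$ invert $A$, so they act non-trivially on $F/A$. Thus (c) holds.
\end{proof}

\subsection{Normalisers of extraspecial groups}\label{sub:local}

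We now bound $\lambda(N)$ for the tensor factors that will arise.

\begin{proposition}\label{prop:local}
Let $V$ have dimension $r^m$ over $\F$, and let $Z\le E\trianglelefteq N\le\GL(V)$. Suppose that commutation makes $W=E/Z$ a symplectic space of dimension $2m$ over $\F_r$. Suppose also that $N/E$ acts faithfully on $W$, as a subgroup of a group $R$ that satisfies the hypotheses of Lemma~\ref{lem:symp}. Then
\[
\lambda(N)\le\tfrac{20}{3}\,m\log r-\tfrac83 .
\]
\end{proposition}

\begin{proof}
Consider a run that starts at $(Y,L,L')$. Put $U=(L\cap E)/Z$ and $U'=(L'\cap E)/Z$, and let $S$ and $S'$ be the images of $L$ and $L'$ in $R$. The group $[L,L']$ fixes $Y$ pointwise, so it contains no non-trivial scalar. Hence $U'\le U^\perp$, and $\dim U+\dim U'\le2m$. Also $[L\cap E,L']\le E\cap N_{(Y)}\le E\cap L\cap L'$. Therefore
\begin{equation}\label{eq:comm}
S'\text{ leaves }U\text{ invariant and acts trivially on }U/(U\cap U^\perp),
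\end{equation}
and the same holds for $S$ and $U'$. By \eqref{eq:weight}, the weight of the run is at most $\sigma+\sigma'$, where
\[
\sigma=\dim U+\Omega(S'),\qquad \sigma'=\dim U'+\Omega(S).
\]

If \eqref{eq:generic} holds, then $\sigma+\sigma'\le2m+2\Omega(R)$ is small enough. So we may assume that $(r,m)$ is $(2,1)$, $(3,2)$, $(2,3)$ or $(3,1)$, with $R$ as in Lemma~\ref{lem:symp}. In these cases $\Omega(R)$ is at most $2$, $8$, $8$ or $4$, and we must show that the weight is at most $4$, $18$, $17$ or $7$, respectively. If $U=W$, then $U'=0$ and $S'=1$, so $\sigma+\sigma'\le2m+\Omega(R)$, which suffices. By symmetry we may therefore assume that $U$ and $U'$ are proper subspaces.

\smallskip\noindent\emph{Case $(2,1)$.} If $U\ne0$ then $\dim U=1$ and $|S'|\le2$. So in any event $\sigma\le2$, and likewise $\sigma'\le2$.

\smallskip\noindent\emph{Case $(3,2)$.} If $U\ne0$ then $S'$ does not contain $F$, so $\Omega(S')\le7$. The same applies to $U'$ and $S$. According as none, one or both of $U$ and $U'$ are non-zero, $\sigma+\sigma'$ is at most $16$, $3+15$ or $4+14$.

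\smallskip\noindent\emph{Case $(2,3)$.} If $U=0$ then $\sigma\le8$. Suppose that $U\ne0$, so that $F\not\le S'$. If $S'\cap F\not\le A$, then $S'$ fixes the $1$-space $(S'\cap F)A/A$ of $F/A$. Its image in $\GL_2(3)$ then has order dividing $12$, and $\Omega(S')\le2+3$. Otherwise $\Omega(S')\le\Omega(S'\cap A)+5$. So $\Omega(S')\le6$, and $\Omega(S')\le5$ unless $A\le S'$.

If $A\le S'$, then $U$ is an $\F_4$-subspace, and it is totally isotropic by \eqref{eq:comm}, so $\dim U=2$. Consequently $\sigma\le8$ when $\dim U\le3$, and $\sigma\le9$ when $\dim U=4$. If $\dim U=5$, then $S'$ acts trivially on $U^\perp$, $U/U^\perp$ and $W/U$. It is then a $2$-group, so $\Omega(S')\le4$ and $\sigma\le9$. At most one of $U$ and $U'$ has dimension greater than $3$, so $\sigma+\sigma'\le17$.

\smallskip\noindent\emph{Case $(3,1)$.} If $\dim U=1$ then $|S'|$ divides $6$, so $\sigma\le3$. If $U=0$ then $\sigma\le4$. Suppose that the run has weight $8$. Then $U=U'=0$ and $S=S'=\SL_2(3)$, and every change in $L_t$ or $L'_t$ is a drop of prime index.

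Put $D=N_{(Y)}$. Then $D\cap E=1$, so the subgroup $[L,L']$ of $D$ is isomorphic to $Q_8$. An element $g\in D$ of order $4$ has three orbits on $W$. A transversal to $Z$ in $E$ is a basis of $\End(V)$, on which $g$ acts monomially by conjugation. So the centraliser of $g$ in $\End(V)$ has dimension at most $3$. If $g-1$ had rank $1$, this centraliser would have dimension $5$. Hence $\dim Y=1$, and $Y$ is the whole fixed space of every such $g$. Since $L$ and $L'$ leave $Y$ invariant, $L=L'=Z\times D$ and $D\cong\SL_2(3)$.

While $Y_t=Y$ we have $L_t=L'_t=L$. Consider the first $t$ with $Y_t\ne Y$, and put $D_1=N_{(Y_t)}$. Then $D_1$ has no element of order $4$, so $4$ divides $|D:D_1|$. As $[L_t,L'_t]\le D_1$, at least one of $L_t$ and $L'_t$ is smaller than $L$, say $L_t$. This change is a drop, so $L_t\cap D=D_1$ and $L_t=Z\times D_1$. Its index is then not prime, a contradiction.
\end{proof}

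\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{proof}[Proof of the upper bound]
Let $M$ be a maximal soluble subgroup of $\GL_d(q)$ containing $H$. Then $M$ is primitive, and we use the notation of Lemma~\ref{lem:maximal}, with $\F=\F_{q^a}$ and $Z=A$. By Lemma~\ref{lem:basic}(i), $I(H)\le I(C)+\log a$. If $e=1$ then $I(C)\le1$, and $1+\log d\le\frac{10}{3}\log d-\frac13$. So assume that $e>1$.

Write $W=F/Z$ as an orthogonal sum $W_1\perp\dots\perp W_n$ of non-trivial subgroups of prime power order that are permuted by $C$, with $n$ as large as possible. The Sylow subgroups give one such decomposition. Let $R_j\le\Sp(W_j)$ be the group induced by the stabiliser of $W_j$ in $C$.

Each $R_j$ is metrically primitive, since a decomposition of $W_j$ permuted by $R_j$ could be transported around the orbit of $W_j$, increasing $n$. Each $R_j$ is also completely reducible. Indeed, given an $R_j$-submodule $X$ of $W_j$, take a $C$-equivariant projection of $W$ onto the sum of the $C$-translates of $X$. Restricting it to $W_j$ and then projecting to $W_j$ gives an $R_j$-equivariant projection onto $X$.

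The preimages $E_j$ of the $W_j$ in $F$ commute with each other. As in Lemma~\ref{lem:structure}(iii), $E_j$ spans a full matrix algebra of degree $d_j=|W_j|^{1/2}$, and $d_1\cdots d_n=e$. So $\F^e=V_1\otimes\dots\otimes V_n$, where $E_j$ spans $\End(V_j)$.

Let $B$ be the kernel of the action of $C$ on $\{W_1,\dots,W_n\}$. By the Skolem--Noether theorem, each element of $B$ has the form $g_1\otimes\dots\otimes g_n$ with $g_j$ normalising $E_j$. Let $N_j$ be the group of all $g_j$ that occur in this way. An element of $N_j$ that acts trivially on $W_j$ induces an inner automorphism of $E_j$, and so lies in $E_j$ by Schur's lemma. Thus $N_j/E_j$ embeds in $R_j$, and Proposition~\ref{prop:local} applies to $N_j$.

Since $B\le N_1\otimes\dots\otimes N_n$ and $C/B$ embeds in $\Sn_n$, Lemma~\ref{lem:basic} and Proposition~\ref{prop:tensor} give
\[
I(C)\le1+\sum_{j=1}^n\bigl(\tfrac{10}{3}\log d_j-\tfrac43\bigr)+\tfrac43(n-1)=\tfrac{10}{3}\log e-\tfrac13 .
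\]
As $d=ae$, the result follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $m=2^k$. Choose $Q\cong Q_8$ in $\GL_2(q)$, containing $\diag(i,-i)$ with $i^2=-1$ if $q\equiv1\pmod4$. Let $N$ be the normaliser of $Q$, so that $N=\GL_2(3)$ if $q=3$. Then $N$ is soluble, induces $\Sn_3$ on $Q/Z(Q)$, and contains $z=\diag(1,-1)$.

Call a subset of $\{1,\dots,m\}$ \emph{dyadic} if it has the form $\{u2^j+1,\dots,(u+1)2^j\}$ with $j\ge1$. There are $m-1$ dyadic sets. For dyadic $J$, let $J_0$ and $J_1$ be its two halves, and let $\tau_J$ be the involution that interchanges them, preserving the order within each. The $\tau_J$ generate a transitive $2$-group $P$. Let
\[
H=(N\otimes\dots\otimes N)\rtimes P\le\GL_{2^m}(q),
\]
where $P$ permutes the $m$ tensor factors. This group is soluble.

The normal subgroup $E=Q\otimes\dots\otimes Q$ is irreducible. Also $H$ is irreducible on $E/\langle-1\rangle$, since $P$ transitively permutes its $m$ pairwise non-isomorphic irreducible constituents under $N\otimes\dots\otimes N$. Suppose that $H$ permutes the summands of a non-trivial direct sum decomposition. Then $E$ is transitive on the summands. The kernel of this action is normal in $H$ and contains $-1$, so it equals $\langle-1\rangle$. The abelian group $E/\langle-1\rangle$ is then regular on the summands, so there are $4^m>d$ of them, which is impossible. Hence $H$ is primitive.

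The tensor product has a standard basis $(e_S)$, indexed by the subsets $S$ of $\{1,\dots,m\}$ and permuted naturally by $P$. The copy $z_u$ of $z$ in the $u$th factor negates $e_S$ if $u\in S$, and fixes it otherwise. Form a sequence that starts with $e_\emptyset$ and $e_{\{1,\dots,m\}}$, and then contains
\[
e_{J_0}+e_{J_1},\quad e_{J_0}
\]
for each dyadic $J$ in turn, with larger sets coming first. This sequence has length $2m$.

The first vector is moved by $-1$, and $z_1$ fixes the first vector and moves the second. Now fix $J$, and choose $u\in J_0$ and $v\in J_1$. Every set $S$ appearing before the pair for $J$ either contains $J$ or is disjoint from it. So $z_uz_v$ and $\tau_J$ fix all of the earlier vectors. Moreover, $z_uz_v$ negates $e_{J_0}+e_{J_1}$, whereas $\tau_J$ fixes this vector and moves $e_{J_0}$. The sequence is therefore irredundant, and $I(H)\ge2m=2\log d$.
\end{proof}

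\section{Long greedy bases}\label{sec:greedy}

In this section we prove Theorem~\ref{thm:greedy}. All wreath products act in product action. For a permutation group $L$ on $\Delta$, let $\kappa(L)$ be the number of orbits on $\Delta$, let $\rho(L)$ be the number of regular orbits on $\Delta^2$, and let $g(L)$ be the \emph{least} length of a greedy base.

The idea is to choose $n$ so that the longest orbit of $(L\wr C_m)\wr\Sn_n$ is forced to use a fixed point of $L$. The first greedy choice then leaves a whole copy of $L$ untouched, while for large $m$ the group still has a base of size $2$. Rizzoli and Thomas~\cite{RT} also use cyclic wreath products followed by a symmetric one, for a different purpose, in their work on Saxl graphs. The following counts are standard; compare \cite{BC,RT}.

\begin{lemma}\label{lem:count}
Let $m$ be prime and $n\ge1$, and write $\kappa=\kappa(L)$ and $\rho=\rho(L)$. Then
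\begin{align*}
\kappa(L\wr C_m)&=\frac{\kappa^m+(m-1)\kappa}{m}, & \rho(L\wr C_m)&=\frac{\rho^m-\rho}{m},\\
\kappa(L\wr\Sn_n)&=\binom{\kappa+n-1}{n}, & \rho(L\wr\Sn_n)&=\binom{\rho}{n}.
\end{align*}
\end{lemma}

\begin{proof}
For $T\le\Sn_n$, the orbits of $L\wr T$ on $\Delta^n$ correspond to the $T$-orbits of $n$-tuples of $L$-orbits on $\Delta$. The same holds with $\Delta^2$ in place of $\Delta$. An orbit is regular precisely when every entry of the tuple is a regular $L$-orbit and the tuple has trivial stabiliser in $T$. For $C_m$ the last condition says that the tuple is not constant, and for $\Sn_n$ it says that the entries are distinct.
\end{proof}

\begin{lemma}\label{lem:product}
If $L\times L^\dagger$ acts componentwise on $\Delta\times\Delta^\dagger$, then $g(L\times L^\dagger)\ge g(L)$.
\end{lemma}

\begin{proof}
Each pointwise stabiliser is the direct product of pointwise stabilisers in $L$ and $L^\dagger$, and each of its longest orbits is a product of longest orbits. So the first coordinates of a greedy base for $L\times L^\dagger$ begin with a greedy base for $L$.
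\end{proof}

\begin{proposition}\label{prop:step}
Let $L$ be a non-trivial permutation group on $\Delta$ that has a fixed point and satisfies $\rho(L)\ge2\kappa(L)$. Let $m$ be a prime with $2^m\ge8|\Delta|$. Then there is an integer $n$, with $1\le n\le|\Delta|^m$, such that $H=(L\wr C_m)\wr\Sn_n$ satisfies
\[
g(H)\ge g(L)+1\quad\text{and}\quad\rho(H)\ge2\kappa(H).
\]
\end{proposition}

\begin{proof}
Let $0$ be a fixed point of $L$, and let $x$ lie in a longest orbit of $L$, of length $s$. Then $2\le s<|\Delta|$. Put $M=L\wr C_m$ and $u=(0,x,\dots,x)\in\Delta^m$. The stabiliser $M_u$ preserves the position of the entry $0$, so $M_u=L\times(L_x)^{m-1}$. Hence the orbit $u^M$ has length $\theta=ms^{m-1}$. Define
\[
n=\sum_O\bigl\lfloor|O|/\theta\bigr\rfloor,
\]
where $O$ ranges over the orbits of $M$ on $\Delta^m$. Then $1\le n\le|\Delta|^m$. Each orbit has length at most $ms^m=s\theta$, so also $n\le s\,\kappa(M)$.

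We first find the longest orbit of $H=M\wr\Sn_n$. An orbit of $H$ on $(\Delta^m)^n$ is determined by the number $n_O$ of entries lying in each $M$-orbit $O$. Its length is
\[
n!\prod_O\frac{|O|^{n_O}}{n_O!}=n!\prod_O\prod_{j=1}^{n_O}\frac{|O|}{j}.
\]
The double product has $n$ factors, indexed by distinct pairs $(O,j)$. By the choice of $n$, exactly $n$ pairs $(O,j)$ with $j\ge1$ satisfy $|O|/j\ge\theta$. So the length is greatest precisely when these are the pairs used, that is, when $n_O=\lfloor|O|/\theta\rfloor$ for all $O$.

Thus $H$ has a unique longest orbit, and each point of it has exactly one entry in $u^M$. Up to conjugacy, every greedy base therefore starts with $v=(u,v_2,\dots,v_n)$, where no $v_j$ lies in $u^M$. Then
\[
H_v=L\times(L_x)^{m-1}\times(M\wr\Sn_{n-1})_{(v_2,\dots,v_n)},
\]
acting componentwise on $\Delta\times\Delta^{m-1}\times(\Delta^m)^{n-1}$. By Lemma~\ref{lem:product}, $g(H)=1+g(H_v)\ge1+g(L)$.

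It remains to count orbits. Write $\kappa=\kappa(L)$ and $\rho=\rho(L)$, so that $\rho\ge2\kappa\ge4$. Lemma~\ref{lem:count} gives $\kappa(M)\le2\kappa^m/m$ and $\rho(M)\ge\rho^m/(2m)$. Hence
\[
\rho(M)\ge2^{m-2}\kappa(M)\ge2(s+1)\kappa(M)\ge2\bigl(n+\kappa(M)\bigr).
\]
Applying Lemma~\ref{lem:count} again, we obtain
\[
\rho(H)\ge\binom{2(n+\kappa(M))}{n}\ge2\binom{n+\kappa(M)}{n}\ge2\kappa(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $G_0=X$ act on $\Delta_0$, and let $H_0$ be the stabiliser of a point $0$. Since $X$ is primitive and not regular, $H_0$ fixes no other point, so $2\kappa(H_0)\le|\Delta_0|+1$. Since $b(X)=2$, there is a point $x$ in a regular $H_0$-orbit. The pairs $(x,y)$ with $y\in\Delta_0$, together with $(0,x)$, lie in distinct regular orbits. So $\rho(H_0)\ge|\Delta_0|+1\ge2\kappa(H_0)$, and $g(H_0)=1$.

Suppose that $G_i$ is a non-regular primitive group on $\Delta_i$ whose point stabiliser $H_i$ satisfies $\rho(H_i)\ge2\kappa(H_i)$. Let $m_i$ be the least prime with $2^{m_i}\ge8|\Delta_i|$, let $n_i$ be given by Proposition~\ref{prop:step} for $L=H_i$, and put
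\[
G_{i+1}=(G_i\wr C_{m_i})\wr\Sn_{n_i}.
\]
The wreath product of a non-regular primitive group with a transitive group is primitive \cite[Lemma~2.7A]{DM}, so $G_{i+1}$ is primitive and not regular. Its point stabiliser is $H_{i+1}=(H_i\wr C_{m_i})\wr\Sn_{n_i}$. By induction, for all $i$ we have $\rho(H_i)\ge2\kappa(H_i)$ and $g(H_i)\ge i+1$, and $G_i=X\wr T_i$ for some transitive group $T_i$.

Let $G=G_{k-2}$. Every greedy base for $G$ has length at least $1+g(H_{k-2})\ge k$. Since $\rho(H_{k-2})>0$, we have $b(G)\le3$. Since $g(H_{k-2})\ge2$, the group $H_{k-2}$ has no regular orbit, so $b(G)=3$.

Finally, put $\ell_i=\log|\Delta_i|\ge1$. By Bertrand's postulate $m_i=O(\ell_i)$, so $\ell_{i+1}=m_in_i\ell_i\le2^{c_1\ell_i^2}$ for an absolute constant $c_1$. For a large enough constant $c_2$, the numbers $y_i=c_2\ell_i^3$ therefore satisfy $y_{i+1}\le2^{y_i}$. Hence $\log^*|\Delta_i|\le i+c$, where $c$ depends only on $X$.
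\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BC} R.~F. Bailey and P.~J. Cameron. Base size, metric dimension and other invariants of groups and graphs. \emph{Bull. Lond. Math. Soc.} 43 (2011), 209--242.
\bibitem{Blaha} K.~D. Blaha. Minimum bases for permutation groups: the greedy approximation. \emph{J. Algorithms} 13 (1992), 297--306.
\bibitem{BVR} S. Brenner, C. del Valle and C.~M. Roney-Dougal. Irredundant bases for soluble groups. arXiv:2501.03003.
\bibitem{Cameron} P.~J. Cameron. \emph{Permutation Groups}. Cambridge University Press, 1999.
\bibitem{dV} C. del Valle. Greedy base sizes for sporadic simple groups. arXiv:2408.14139.
\bibitem{dVR} C. del Valle and C.~M. Roney-Dougal. On Cameron's Greedy Conjecture. arXiv:2503.23964.
\bibitem{DM} J.~D. Dixon and B. Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem{GLS} N. Gill, B. Lod\`a and P. Spiga. On the height and relational complexity of a finite permutation group. arXiv:2005.03942.
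\bibitem{GPRV} S.~P. Glasby, C.~E. Praeger, K. Rosa and G. Verret. Bounding the composition length of primitive permutation groups and completely reducible linear groups. \emph{J. Lond. Math. Soc.} 98 (2018), 557--572. arXiv:1712.05520.
\bibitem{HR} H.~Y. Huang and C.~M. Roney-Dougal. Greedy bases and relational complexity of diagonal type groups. arXiv:2605.16032.
\bibitem{KR} V. Kelsey and C.~M. Roney-Dougal. On relational complexity and base size of finite primitive groups. \emph{Pacific J. Math.} 318 (2022), 89--108.
\bibitem{Korhonen} M. Korhonen. \emph{Maximal Solvable Subgroups of Finite Classical Groups}. Springer, 2024.
\bibitem{RT} A. Rizzoli and A.~R. Thomas. Common neighbour conjectures for Saxl graphs fail at every base size. arXiv:2609.01367.
\bibitem{Seress} \'A. Seress. The minimal base size of primitive solvable permutation groups. \emph{J. Lond. Math. Soc.} 53 (1996), 243--255.
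\bibitem{Short} M.~W. Short. \emph{The Primitive Soluble Permutation Groups of Degree less than 256}. Lecture Notes in Mathematics 1519, Springer, 1992.
\bibitem{Sup} D.~A. Suprunenko. \emph{Matrix Groups}. American Mathematical Society, 1976.
\end{thebibliography}}

\end{document}
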